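# Radiative decay of longitudinal solitons in carbon nanotubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a longitudinal soliton evolves in a carbon nanotube (CNT) when the atoms are also free to move radially. The tube is described as a lattice of atomic layers, with no continuum approximation and no truncation of the interlayer potential. For sufficiently wide solitons and large tube radius $R$, we prove that the pulse remains a soliton of slowly varying speed and loses energy at an explicit rate proportional to $R^{-2}$. The law is proved until four fifths of the energy has been radiated. In the Korteweg–de Vries limit, half of the energy is lost over the distance $0.73\,R^2/(\nu^2w\ell_0)$, where $\nu$ is the Poisson ratio of the wall and $w\ell_0$ is the soliton width. The main step is a bound on the speed of energy transport, which shows that the radiated wake cannot catch up with the soliton.

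## I. Introduction

The carbon–carbon bond is stiff and strongly anharmonic, so a CNT can carry supersonic compression pulses. Whether such pulses matter for energy transport depends on how far they travel.

Astakhova, Gurin, Menon and Vinogradov [1] expanded Brenner's potential in the longitudinal and radial displacements of atomic layers. They dropped the radial terms and obtained Korteweg–de Vries (KdV) solitons. When radial motion was restored in their simulations, the soliton slowly lost energy. Savin and Savina [2] found numerically that the pulse in a tube always emits phonons, with a lifetime that depends on its energy and on the radius. Further approximate and numerical studies appear in Refs. [3,4]. We know of no proof of a decay law, or of a lifetime estimate, for a CNT soliton.

Without radial motion the tube is a Fermi–Pasta–Ulam–Tsingou (FPUT) chain, whose small solitary waves are stable [5,6]. Radiating waves are less well understood. Wright [7] analyzed a simplified model. Hupkes *et al.* [8] formally derived an attenuation law for a random chain, and identified the growing energy of the tail as the obstacle to a proof.

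In this work we prove the decay law for the longitudinal–radial lattice. The result holds even when the wake carries four times the energy of the remaining soliton. Near the soliton we use the weighted norms of Pego and Weinstein [9] and the linear theory of Friesecke and Pego [5]. Behind it we use monotonicity of localized energy, an idea of Martel and Merle [10] that Mizumachi [6] adapted to lattices. That method needs a remainder much smaller than the soliton. We remove this restriction by an explicit speed limit and a sequence of moving barriers.

Sec. II defines the model and Sec. III states the decay law. Sec. IV describes the motion near the soliton and computes the energy loss. Sec. V controls the wake and completes the proof. Sec. VI discusses the result and its limits.

## II. Longitudinal–radial model of the nanotube

We keep the geometry of Ref. [1]. All atoms in the $n$-th layer of an armchair tube have the same longitudinal and radial displacements $\zeta_n$ and $\rho_n$. Their azimuths are fixed, and only adjacent layers interact. The layer spacing $\ell_0$, the atomic mass and the longitudinal sound velocity of Ref. [1] are set to one. The small parameter is $\delta=\ell_0/R$. Put

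$$\chi_n=\zeta_{n+1}-\zeta_n,\qquad s_n=\rho_{n+1}-\rho_n,\qquad P_n=(p_n,v_n)=(\dot\zeta_n,\dot\rho_n).$$

The strains of the wall along the meridian and around the circumference are

$$e_n=\sqrt{(1+\chi_n)^2+s_n^2}-1,\qquad y_n=\delta\rho_n. \tag{1}$$

The energy, divided by the number of atoms in a layer, is

$$H=\sum_n\Big(\tfrac12|P_n|^2+\Phi_n\Big),\qquad \Phi_n=\Phi(e_n,y_n,y_{n+1}). \tag{2}$$

Here $\Phi(e,y,y')$ is any smooth function, independent of $\delta$, with a nondegenerate local minimum $\Phi(0)=0$. We assume

$$V(\chi):=\Phi(\chi,0,0)=\tfrac12\chi^2-\tfrac g3\chi^3+O(\chi^4),\qquad \Gamma(\chi):=(\partial_y+\partial_{y'})\Phi(\chi,0,0)=\nu\chi+O(\chi^2), \tag{3}$$

with $g\ne0$ and $\nu\ne0$. Thus $\Gamma$ is the circumferential stress produced by a longitudinal strain.

The expansion in Eqn. 3 of Ref. [1] is the cubic Taylor polynomial of such a model. In the notation of that paper, with $\rho=y/\delta$ and $\rho'=y'/\delta$, take

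$$a_1\Phi=\tfrac{a_1}2e^2-\tfrac{a_2}3e^3+\tfrac{b_1}4(\rho^2+\rho'^2)+\tfrac{b_2}2(\rho+\rho')^2-\tfrac{b_4}6(\rho^3+\rho'^3)+\big(\tfrac{c_1}2e-\tfrac{c_2}3e^2\big)(\rho+\rho').$$

Substituting $e=\chi+s^2/2+\dots$ gives all nine terms of that expansion, with $c_3=3a_1/2$ and $b_3=3c_1/4$. The published coefficients satisfy both relations to about one percent (Table I). They also scale approximately with the powers of $\delta$ required by Eqn. 2, and give $g=a_2/a_1\approx2.9$ and $\nu=c_1/(a_1\delta)\approx0.33$.

Let $f_n=\partial_e\Phi_n$ be the tension and $d_n=(1+\chi_n,s_n)/(1+e_n)$ the unit tangent. The equations of motion are

$$(\dot\chi_n,\dot s_n)=P_{n+1}-P_n,\qquad \dot P_n=f_nd_n-f_{n-1}d_{n-1}-\delta\,\big(0,\ \partial_y\Phi_n+\partial_{y'}\Phi_{n-1}\big). \tag{4}$$

They imply $\dot h_n=j_{n-1}-j_n$, where the energy density and flux are

$$h_n=\tfrac12\big(|P_n|^2+\Phi_{n-1}+\Phi_n\big),\qquad j_n=-\tfrac12f_n\,d_n\cdot(P_n+P_{n+1})-\tfrac\delta2\big(v_{n+1}\partial_{y'}\Phi_n-v_n\partial_y\Phi_n\big). \tag{5}$$

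We consider solutions of small energy that start near equilibrium. They satisfy $e_n^2+y_n^2+|P_n|^2\le Ch_n$, so they exist for all time and the state $Y=(\chi,p,s,v)$ is bounded. Exponentially weighted $\ell^2$ norms remain finite by Gronwall's inequality. Small energy does not make $\chi_n$ and $s_n$ small, since the wall can wrinkle.

## III. Decay law for solitons in CNT

Setting $\delta=0$ and $s=v=0$ gives the FPUT chain with potential $V$. We use the following results of Friesecke and Pego [5], which are also summarized in Refs. [6,8,11]. They hold for $1<c<c_+$, with some $c_+>1$. Define $\kappa(c)>0$ by $2\sinh(\kappa/2)=c\kappa$.

**(F1)** The chain has a solitary wave $U_c(n-ct)$, where $U_c=(\chi_c,p_c,0,0)$ and $\chi_c$ is even. It decays at every exponential rate below $\kappa(c)$. For $0<\theta<\kappa(c)/2$, the map $(c,z)\mapsto U_c(\cdot-z)$ is $C^1$ into $\ell^2$ with weight $e^{\theta n}$. The energy $E(c)$ satisfies $E'(c)>0$.

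**(F2)** Write $c=1+B^2/6$. As $B\to0$, $\;B^{-2}\chi_c(x/B)\to-(2g)^{-1}\operatorname{sech}^2x$ in $H^1$.

**(F3)** For some $a'\in(0,\kappa(c))$ the following holds in the $\ell^2$ norm with weight $e^{a'(n-z-ct)}$, uniformly in $z$. Every solution $u$ of the chain equations linearized at $U_c(\cdot-z-ct)$ has the form

$$u(t)=(\alpha\partial_z+\beta\partial_c)\big[U_c(\cdot-z-ct)\big]+\tilde u(t),\qquad |\alpha|+|\beta|+e^{bt}\|\tilde u(t)\|\le K\|u(0)\|\quad(t\ge0), \tag{6}$$

with constants $K,b>0$. We call the first term a neutral mode. This is Theorem 1.2 of part III together with Theorem 2.2 of part IV.

Define

$$G(c)=\int_{-\infty}^{\infty}\Gamma(\chi_c(x))\,dx,\qquad Q(c)=\frac{G(c)^2}{2c},\qquad \mu(E)=\frac{(3g^2E)^{2/3}}6 .$$

The profile equations are $c\chi_c(x)=-\int_x^{x+1}p_c$ and $cp_c(x)=-\int_{x-1}^xV'(\chi_c)$. They give $(c^2-1)\int\chi_c=\int(V'(\chi_c)-\chi_c)$. With (F2) we obtain, as $B\to0$,

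$$E\sim\frac{B^3}{3g^2},\qquad c-1\sim\mu(E),\qquad G\sim-\frac{\nu B}g,\qquad Q\sim\frac{3\nu^2}{g^2}\,\mu(E). \tag{7}$$

Fix an initial speed $c_0=1+B_0^2/6$ and put $E_0=E(c_0)$. Define $\bar c(\tau)$ and $\bar E(\tau)=E(\bar c(\tau))$ by

$$\frac{d\bar E}{d\tau}=-Q(\bar c),\qquad \bar c(0)=c_0, \tag{8}$$

and let $\tau_*$ be the time at which $\bar E=E_0/5$. Let $J$ be the interval of speeds with $E_0/6\le E(c)\le2E_0$. Set

$$a=\tfrac1{20}\min_J\kappa,\qquad \|u\|_z^2=\sum_ne^{2a(n-z)}|u_n|^2 .$$

**Theorem.** *There is $E_*>0$, depending only on $\Phi$, with the following property. For each $c_0$ with $0<E_0<E_*/2$ there are $\delta_0,C>0$ such that, if $0<\delta<\delta_0$ and the initial data satisfy*

$$\sum_n(1+e^{2an})\Big(|\chi_n-\chi_{c_0}(n)|^2+|p_n-p_{c_0}(n)|^2+\rho_n^2+v_n^2\Big)\le\delta^2, \tag{9}$$

*then there are a speed $c(t)$ and a continuous, piecewise linear position $X(t)$, with $X(0)=0$, for which*

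$$\|Y(t)-U_{c(t)}(\cdot-X(t))\|_{X(t)}\le C\delta,\qquad |c(t)-\bar c(\delta^2t)|+|\dot X(t)-\bar c(\delta^2t)|\le C\delta^{1/2} \tag{10}$$

*on the whole interval $0\le t\le\tau_*/\delta^2$.*

The soliton therefore loses the energy $\delta^2G^2/2c^2$ per layer, to leading order. The number of layers over which it loses half of its energy is

$$x_{1/2}=\frac{1+O(\delta^{1/2})}{\delta^2}\int_{E_0/2}^{E_0}\frac{2c^2}{G^2}\,dE . \tag{11}$$

Letting $B_0\to0$ after $\delta\to0$ and using Eqn. 7, we find

$$B(x)\simeq B_0-\tfrac12\nu^2\delta^2x,\qquad x_{1/2}\simeq2\big(1-2^{-1/3}\big)\frac{B_0}{\nu^2\delta^2}. \tag{12}$$

The anharmonicity $g$ has dropped out. With the width $w=1.76/B_0$ of Ref. [1], this is the distance given in the abstract.

In the proof, $E_*$ is decreased finitely many times and $\delta$ is taken small. Constants $C$ may depend on $\Phi$ and $c_0$, but not on $\delta$, on time or on the solution.

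## IV. Radial motion near the soliton

### A. The radial response

Write Eqn. 4 as

$$\dot Y=F(Y)+\delta F_1(Y)+O(|y|),$$

where $F$ and $F_1$ are obtained by setting $y=0$ in the arguments of $\Phi$. The error at site $n$ involves only $y_{n-1},y_n,y_{n+1}$. Since $\rho_n=-\sum_{m\ge n}s_m$,

$$\|y\|_z\le C\delta\|s\|_z. \tag{13}$$

The linearization $F'(U_c)$ has two uncoupled blocks. One is the linearized FPUT chain. The other is

$$\dot s_n=v_{n+1}-v_n,\qquad \dot v_n=q_ns_n-q_{n-1}s_{n-1}, \tag{14}$$

where $q_n=q(n-z-ct)$ and $q=V'(\chi_c)/(1+\chi_c)$.

We look for a radial profile $Z_c=(0,0,s_c,v_c)$ that vanishes ahead of the soliton and solves $-cZ_c'=F'(U_c)Z_c+F_1(U_c)$. Put $\gamma_c(x)=\partial_y\Phi(\chi_c(x),0,0)+\partial_{y'}\Phi(\chi_c(x-1),0,0)$. One integration gives

$$s_c(x)=-\frac1c\int_x^{x+1}v_c,\qquad v_c(x)=-\frac1c\int_{x-1}^xq\,s_c-\frac1c\int_x^\infty\gamma_c. \tag{15}$$

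By (F1) and evenness, $\chi_c$ is bounded and Lipschitz in $c$ in the norm $\sup e^{8a|x|}|\cdot|$, for $c$ in a neighborhood of $J$. Since $\sup|q|=O(B_0^2)$, Eqn. 15 is a contraction for $v_c$ in each norm $\sup e^{\theta x}|\cdot|$ with $0\le\theta\le8a$. Hence $Z_c$ exists, and it is bounded and Lipschitz in $c$ in these norms. The differential equation bounds $Z_c'$ in the same norms. Moreover,

$$v_c(x)=-G(c)/c+O(e^{8ax})\qquad(x<0). \tag{16}$$

The soliton thus leaves each layer with the radial velocity $-\delta G/c$.

Our approximate solution is $Y_{c,z}=(U_c+\delta Z_c)(\cdot-z)$. For fixed $c$ and $z$, the difference $u=Y-Y_{c,z+ct}$ satisfies

$$\dot u=F'(U_c)u+\mathcal R,\qquad \|\mathcal R\|\le C\big(\|\,|u|^2\|+\delta\|u\|+\delta^2\big), \tag{17}$$

with norms centered at $z+ct$. Indeed, the Taylor remainder of $F$ at a site is bounded by $C|Y-U_c|^2$, maximized over that site and its neighbors. This remains true where $Y-U_c$ is not small, because $Y$ and $F(Y)$ are bounded. The other terms are estimated by the Lipschitz bound for $F_1$ and by Eqn. 13.

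### B. Local stability

**Lemma 1.** *For each $c\in J$, solutions of $\dot u=F'(U_c)u$ satisfy Eqn. 6 in the norm $\|\cdot\|_{z+ct}$.*

*Proof.* For the longitudinal block we must change the exponent from $a'$ to $a$. The flow $S(t)$ of the harmonic chain decays in the moving $a$-norm at the rate $ca-2\sinh(a/2)>0$. The linearized chain differs from the harmonic chain by an operator $\mathcal M(t)$ whose coefficients decay faster than $e^{-|a-a'||n-z-ct|}$. Thus $\mathcal M$ maps each of the two weighted spaces boundedly into both.

The difference $u-S(t)u(0)$ solves the linearized equation with zero data and forcing $\mathcal MS(t)u(0)$. This forcing decays exponentially in the $a'$-norm. By Duhamel's formula and (F3), the difference is a fixed neutral mode plus a term that decays exponentially in that norm. Subtract this neutral mode from $u$ to obtain $\tilde u$. Then $\mathcal M\tilde u$ decays exponentially in the $a$-norm, and Duhamel's formula for $S$ shows that $\tilde u$ does too.

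For the radial block let $\varphi(x)=ax+\max(-L,\min(x,L))$ and

$$\mathcal N=\sum_ne^{2\varphi(n-z-ct)}(v_n^2+m^2s_n^2),$$

with constants $L,m>0$ to be chosen. Since $0<\varphi'\le2$, Eqn. 14 gives, with an absolute constant $C_0$,

$$\dot{\mathcal N}\le\sum_n\Big[-2c\varphi'+C_0m+\frac{C_0}m\big(|q_{n-1}|+|q_n|\big)\Big]e^{2\varphi}(v_n^2+m^2s_n^2).$$

Take $m=a/2C_0$. We have $\sup|q|=O(B_0^2)$, while $a$ is comparable to $B_0$. So the last term in the bracket is at most $1$ if $E_*$ is small. Choose $L$ so that it is at most $a/2$ for $|n-z-ct|>L$. Then $\dot{\mathcal N}\le-a\mathcal N$. Finally, $\mathcal N^{1/2}$ is equivalent to the weighted norm. ∎

From now on let

$$D=\frac1{4a}\ln\frac1\delta,\qquad\text{so that}\qquad e^{aD}=\delta^{-1/4},\quad e^{-8aD}=\delta^2 .$$

**Lemma 2.** *There are $T\ge1$ and $\bar\varepsilon>0$ with the following property. Let $c\in J$, $z(t)=z+c(t-t_0)$, $u(t)=Y(t)-Y_{c,z(t)}$ and $\varepsilon=\|u(t_0)\|_z$.*

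*(i) On $[t_0,t_0+T]$ we have $\|u(t)\|_{z(t)}\le C(\varepsilon+\delta^2)$.*

*(ii) Suppose also that $\varepsilon\le\bar\varepsilon$, and that on this interval $|u_n(t)|\le\delta^{1/2}$ for $n\ge z(t)-8D$. Then there are $T'\in[1,T]$, $c'$ and $z'$ with*

$$|c'-c|+|z'-z-cT'|\le C\varepsilon,\qquad \|Y(t_0+T')-Y_{c',z'}\|_{z'}\le\tfrac12\varepsilon+C\delta^2. \tag{18}$$

*Proof.* For each speed in $J$, choose $T'\ge1$ with $Ke^{-bT'}\le1/8$ in Lemma 1. The linear flow over time $T'$ and the neutral modes are continuous in $c$, uniformly in $z$. Hence, for all nearby speeds, the linear solution at time $t_0+T'$ lies within $\varepsilon/4$ of a neutral mode with $|\alpha|+|\beta|\le C\varepsilon$. Cover $J$ by finitely many such neighborhoods, and let $T$ be the largest $T'$.

Since $u$ is bounded, $\|\,|u|^2\|\le C\|u\|$. Part (i) follows from Eqn. 17 and Gronwall's inequality.

In case (ii), splitting the sum at $z(t)-8D$ gives $\|\,|u|^2\|\le\delta^{1/2}\|u\|+C\delta^2$. So $u$ differs from the linear solution by at most $C(\delta^{1/2}\varepsilon+\delta^2)$. Put $c'=c+\beta$ and $z'=z+\alpha+c'T'$. By (F1) and the Lipschitz bounds for $Z_c$, the difference $Y_{c',z'}-Y_{c,z+cT'}$ equals the neutral mode up to $o(\varepsilon)+O(\delta\varepsilon)$. Recentering the norm costs a factor $1+O(\varepsilon)$. This proves Eqn. 18. ∎

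### C. Energy balance

Let $N(t)=\delta^2+\delta\,2^{-t/T}$. Until Sec. V C we assume that, on an interval $[0,t_*]$ with $t_*\le\tau_*/\delta^2$,

$$\|u(t)\|_{X(t)}+|\dot X(t)-c(t)|\le MN(t),\qquad u(t):=Y(t)-Y_{c(t),X(t)}. \tag{19}$$

Here $c(t)\in J$ is piecewise constant, and $X$ is continuous and piecewise linear with $X(0)=0$. Constants may depend on the fixed number $M$, but not on $t_*$.

We separate the soliton from its wake at the point $X-D$. Let $\omega(x)$ equal $0$ for $x\le-1$, $1+x$ on $[-1,0]$, and $1$ for $x\ge0$. Put

$$\omega_n=\omega(n-X+D),\qquad E_s(t)=\sum_n\omega_nh_n .$$

With $n_0=\lfloor X-D\rfloor-1$, we have $\omega_n=0$ for $n\le n_0$ and $\omega_n=1$ for $n\ge n_0+2$.

**Lemma 3.** *Under Eqn. 19,*

$$h_n=\frac{\delta^2G(c)^2}{2c^2}+O(\delta^{1/2}N),\qquad j_n=O(\delta^{1/2}N)\qquad\text{for }|n-X+D|\le2, \tag{20}$$

$$|E_s(t)-\bar E(\delta^2t)|+|c(t)-\bar c(\delta^2t)|\le C\delta^{1/2}. \tag{21}$$

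*Proof.* Eqn. 13 gives $\|y\|_X\le C\delta^2$. By the Cauchy–Schwarz inequality,

$$\sum_{n\ge X-D-4}(|u_n|+|y_n|)\le C\delta^{-1/4}N\le C\delta^{3/4}. \tag{22}$$

Within four sites of $X-D$ we have $U_c=O(\delta^2)$. By Eqns. 16 and 22, each of $p_n$, $e_n$, $y_n$ and $v_n+\delta G/c$ is $O(\delta^{-1/4}N)$ there. This gives Eqn. 20. Therefore, for almost every $t$,

$$\dot E_s=-\dot Xh_{n_0+1}+\sum_n(\omega_{n+1}-\omega_n)j_n=-\delta^2Q(c)+O(\delta^{1/2}N).$$

Eqn. 22 and the bounds on $Z_c$ also give $E_s=E(c)+O(\delta^{3/4})$, and Eqn. 9 gives $E_s(0)=E_0+O(\delta)$. By (F1), $Q$ and $c$ are Lipschitz functions of $E$. Since $\int_0^{t_*}N\,dt\le C$, Gronwall's inequality proves Eqn. 21. ∎

## V. Interaction of the soliton with its wake

It remains to verify the pointwise hypothesis of Lemma 2(ii). Energy conservation alone would allow the wake to collect into a fast pulse that overtakes the soliton. We exclude this without describing the motion of the wake.

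### A. Speed limit for energy transport

Let $\sigma(E)=1+1.05\,\mu(E)$. By Eqn. 7, the excess of $\sigma$ over the sound velocity is only about five percent larger than that of a small soliton with energy $E$.

**Lemma 4.** *If $E_*$ is small and $\mathcal H:=\sum_{n=n_1}^{n_2+1}h_n\le E\le E_*$, then*

$$\sum_{n=n_1}^{n_2}|j_n|\le(\sigma(E)+C\delta)\,\mathcal H .$$

*Proof.* The second term of $j_n$ contributes $O(\delta\mathcal H)$. Let $\phi_n=|f_n|$ for $n_1\le n\le n_2$, and $\phi_n=0$ otherwise. Put $\mathcal K=\frac12\sum_{n_1}^{n_2+1}|P_n|^2$ and $\mathcal U=\sum_{n_1}^{n_2}\Phi_n$, so that $\mathcal K+\mathcal U\le\mathcal H$. With unweighted $\ell^2$ norms and $(\nabla\phi)_n=\phi_{n+1}-\phi_n$, the first term of $j_n$ contributes at most

$$\sum_n|P_n|\frac{\phi_{n-1}+\phi_n}2\le\sqrt{2\mathcal K}\,\Big(\|\phi\|^2-\tfrac14\|\nabla\phi\|^2\Big)^{1/2}. \tag{23}$$

Use $f=\partial_e\Phi$ and $\mathbf y=(y,y')$ as coordinates near the origin. The quadratic part of $\Phi$ becomes $f^2/2$ plus a positive definite form in $\mathbf y$. At $\mathbf y=0$, Eqn. 3 gives $\Phi=f^2/2+\frac23gf^3+O(f^4)$. The remaining terms are $O(|\mathbf y|f^2+|\mathbf y|^2|f|+|\mathbf y|^3)$, and the positive form absorbs them up to $O(f^4)$. Thus

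$$\Phi\ge\tfrac12f^2-\tfrac23|g||f|^3-Cf^4 .$$

Writing $o(1)$ for quantities that vanish with $E_*$, we get

$$\|\phi\|^2\le2\mathcal U+\big(\tfrac43+o(1)\big)|g|\sum\phi_n^3,\qquad \|\phi\|^2\le(2+o(1))\,\mathcal U .$$

The sharp inequality of Sz.-Nagy [12], in which $\operatorname{sech}^2$ gives equality, is

$$\int|\psi|^3\le C_*\|\psi\|_2^{5/2}\|\psi'\|_2^{1/2},\qquad C_*=(16/15)^{3/4}(3/4)^{5/4}.$$

Apply it to the piecewise linear interpolant $\psi$ of $\phi$. We have $\|\psi\|_2\le\|\phi\|$, $\|\psi'\|_2=\|\nabla\phi\|$, and $\sum\phi_n^3-\int\psi^3=\frac14\sum(\phi_n+\phi_{n+1})(\nabla\phi)_n^2$. Hence

$$\sum\phi_n^3\le C_*\|\phi\|^{5/2}\|\nabla\phi\|^{1/2}+o(1)\|\nabla\phi\|^2 .$$

Now maximize over $\|\nabla\phi\|$, using $\max_{x\ge0}(k\sqrt x-x^2/4)=\frac34k^{4/3}$. The result is

$$\|\phi\|^2-\tfrac14\|\nabla\phi\|^2\le2\mathcal U\big[1+2(\lambda+o(1))\,\mu(2\mathcal U)\big],\qquad \lambda=(144/125)^{1/3}<1.05 .$$

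So Eqn. 23 is at most $2\sqrt{\mathcal{KU}}\,[1+(\lambda+o(1))\mu(2\mathcal U)]$.

Fix $\eta>0$ with $\lambda(1+\eta)^{2/3}<1.05$. If $2\mathcal U\le(1+\eta)\mathcal H$, this bound is at most $\sigma(E)\mathcal H$. Otherwise $2\sqrt{\mathcal{KU}}\le\sqrt{1-\eta^2}\,\mathcal H$, and the bound is at most $\mathcal H$ for small $E_*$. ∎

### B. Moving barriers

Let $k_n=(1-\omega_n)h_n$ be the energy density of the wake, and let $A(t,z)=\sum_{n\ge z}k_n$ be the wake energy ahead of $z$. Put $\Lambda=\delta^{-2/3}$.

**Lemma 5.** *Assume Eqn. 19. Let $\xi(t)$ be a Lipschitz curve on $[t_1,t_2]\subset[0,t_*]$ such that*

$$A(t,\xi(t)-\Lambda)\le m(t)\le E_*,\qquad \dot\xi(t)\ge\sigma(m(t))+\delta^{1/5}.$$

*Suppose that either $t_1=0$ or $\xi(t_1)\ge X(t_1)+\Lambda$. Then, for $t\in[t_1,t_2]$,*

$$A(t,\xi(t)+\Lambda)\le\int_{t_1}^t\big(\delta^2Q(c)+C\delta^{1/2}N\big)\,dt'+C\delta^2. \tag{24}$$

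*Proof.* Let $W(x)=(1+e^{-\sqrt\delta\,x})^{-1}$, $W_n=W(n-\xi)$ and $I=\sum W_nk_n$. Then $|W''|\le\sqrt\delta\,W'$. Also, $W(-\Lambda/2)$ and $1-W(\Lambda)$ are smaller than any power of $\delta$. Hence $I(t_1)\le C\delta^2$; when $t_1=0$ this follows from Eqn. 9.

Sum the conservation law by parts, and use Eqn. 20 at the sites $n_0$ and $n_0+1$. This gives

$$\dot I\le\sum_{n<n_0}(W_{n+1}-W_n)|j_n|-\dot\xi\sum_nW'(n-\xi)k_n+\delta^2Q(c)+C\delta^{1/2}N. \tag{25}$$

Write the first sum as $L^{-1}$ times a sum over all blocks of $L=\lfloor\delta^{-1/4}\rfloor$ consecutive bonds, each block truncated to $n<n_0$. On the sites of these blocks $k_n=h_n$.

Blocks with a site to the left of $\xi-\Lambda$ contribute $O(\delta^3)$ in total. Every other block has energy at most $m(t)$, so Lemma 4 applies to it. Across a block $W'$ varies by a factor of at most $e^{L\sqrt\delta}$, and each site belongs to at most $L+1$ blocks. The first sum in Eqn. 25 is therefore at most

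$$\big(\sigma(m)+C\delta^{1/4}\big)\sum_nW'(n-\xi)k_n+O(\delta^3).$$

The second sum absorbs the main term. Integration proves Eqn. 24. ∎

**Lemma 6.** *Assume Eqn. 19. If $E_*$ is small, then $|u_n(t)|\le\delta^{1/2}$ for all $t\le t_*$ and $n\ge X(t)-8D$.*

*Proof.* Fix $\hat t\le t_*$ and put $\hat E=\bar E(\delta^2\hat t)\ge E_0/5$. All estimates below are uniform in $\hat t$.

*Step 1.* We show that

$$A(\hat t,X(\hat t)-3\Lambda)\le\hat E/2. \tag{26}$$

Each barrier will hold back the oldest part of the wake. The next barrier then faces less energy and can move more slowly.

Let $E_k=0.99^kE_0$. Whenever $E_k\ge\hat E$, define $t^{(k)}\le\hat t$ by $\bar E(\delta^2t^{(k)})=E_k$. Such $k$ satisfy $k<200$. On $[t^{(k)},\hat t]$ set

$$m_k(t)=E_k-\bar E(\delta^2t)+\delta^{1/4},\qquad \dot\xi_k=\sigma(m_k)+\delta^{1/5},\qquad \xi_k(\hat t)=X(\hat t)-2(201-k)\Lambda .$$

We claim that

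$$A(t,\xi_k(t)-\Lambda)\le m_k(t)\qquad\text{on }[t^{(k)},\hat t] \tag{27}$$

for every $k$ up to and including the first one with $E_k\le1.4\hat E$. At that last $k$, Eqn. 27 implies Eqn. 26.

For $k=0$ the claim follows from Eqn. 21, because the whole wake has energy $H-E_s$ and $H=E_0+O(\delta)$.

Suppose it holds for some $k$ with $E_k>1.4\hat E$. We check that $\xi_k$ is ahead of the soliton at time $t^{(k+1)}$. By Eqns. 8, 19 and 21, as $\delta\to0$,

$$\delta^2(\xi_k-X)\big(t^{(k+1)}\big)=\int_{\hat E}^{E_{k+1}}\frac{c-\sigma(E_k-E)}{Q}\,dE+o(1),$$

where $c$ and $Q$ are regarded as functions of $E$. By Eqn. 7 the integral equals

$$\frac{g^2E_k}{3\nu^2}\Big[\int_\theta^{0.99}\big(1-1.05\,(x^{-1}-1)^{2/3}\big)\,dx+r\Big],\qquad \theta=\frac{\hat E}{E_k}\in\Big[\frac15,\frac57\Big], \tag{28}$$

where $r\to0$ uniformly as $E_*\to0$.

The function $\Psi(\theta)=\int_\theta^1\big(1-1.05(x^{-1}-1)^{2/3}\big)dx$ is concave, and $\Psi(5/7)\ge\frac27(1-1.05\cdot0.4^{2/3})>0.1$. Jensen's inequality on $[0.2,0.5]$ and on $[0.5,1]$ gives

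$$\int_{1/5}^1(x^{-1}-1)^{2/3}dx\le0.3\Big(\frac{\ln2.5}{0.3}-1\Big)^{2/3}+0.5\,(2\ln2-1)^{2/3}<0.751 .$$

Thus $\Psi(1/5)>0.011$, and by concavity $\Psi>0.011$ on $[1/5,5/7]$. The integrand is at most one, so the integral in Eqn. 28 exceeds $0.001$. Choose $E_*$ so that $|r|<0.0005$. Then $\xi_k$ leads $X$ at time $t^{(k+1)}$ by at least $\delta^{-2}/C$, which exceeds $\Lambda$.

Lemma 5 now applies to $\xi_k$ on $[t^{(k+1)},\hat t]$. With Eqn. 21 it gives

$$A(t,\xi_k(t)+\Lambda)\le E_{k+1}-\bar E(\delta^2t)+C\delta^{1/2}\le m_{k+1}(t).$$

The curve $\xi_{k+1}$ is slower than $\xi_k$ and ends $2\Lambda$ ahead of it. Hence $\xi_{k+1}-\Lambda\ge\xi_k+\Lambda$ throughout, and Eqn. 27 holds for $k+1$.

*Step 2.* We improve Eqn. 26 close to the soliton. Since $1.05\cdot0.6^{2/3}<0.75$, Eqn. 7 provides $\gamma>0$, independent of $\delta$ and $\hat t$, with $\hat c:=\bar c(\delta^2\hat t)\ge\sigma(0.6\hat E)+2\gamma$. Take

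$$t_1=\max(0,\hat t-\delta^{-3/4}),\qquad \xi(t)=X(\hat t)-2\Lambda-(\hat c-\gamma)(\hat t-t).$$

On $[t_1,\hat t]$ we have $\dot X=\hat c+O(\delta^{1/2})$, so

$$\xi(t)-X(t)\ge-2\Lambda+\tfrac12\gamma(\hat t-t).$$

Eqn. 26 holds at every time. The hypotheses of Lemma 5 are therefore satisfied with $m=0.6\hat E$, and Eqn. 24 gives

$$A(\hat t,X(\hat t)-\Lambda)\le C\delta^{5/4}. \tag{29}$$

*Step 3.* Eqns. 20 and 29 show that $|P_n|\le C\delta^{5/8}$ whenever $X-\Lambda\le n\le X-D+1$. Consider a site with $X(t)-8D\le n\le X(t)-D$. At the moment when $X-D$ passed it, Eqn. 22 gave $|\chi_n|+|s_n|\le C\delta^{3/4}$. If $n<-D$, the same bound held at time zero by Eqn. 9.

At most $7D$ time units have elapsed since then, because $\dot X\ge1$. Integrating $(\dot\chi_n,\dot s_n)=P_{n+1}-P_n$ gives $|Y_n|\le CD\delta^{5/8}$. The approximate solution is $O(\delta)$ at this site, so $|u_n|\le\delta^{1/2}$. Eqn. 22 covers the sites $n\ge X-D$. ∎

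### C. Proof of the theorem

We iterate Lemma 2, starting at time $t_0=0$ with speed $c^{(0)}=c_0$ and position $z_0=0$. Write $\varepsilon_i=\|Y(t_i)-Y_{c^{(i)},z_i}\|_{z_i}$. Eqn. 9 gives $\varepsilon_0\le C\delta$.

Suppose that $i$ steps have been made, each obeying Eqn. 18, with all speeds in $J$. Then

$$\varepsilon_l\le2^{-l}\varepsilon_0+C\delta^2\le CN(t_l)\qquad(l\le i).$$

Let $c(t)=c^{(l)}$ on the $l$-th step, and let $X$ interpolate the points $(t_l,z_l)$ linearly. After $t_i$, continue with the speed $c^{(i)}$.

Lemma 2(i), Eqn. 18 and the Lipschitz dependence of $Y_{c,z}$ on $z$ give Eqn. 19 up to $t_*=\min(t_i+T,\tau_*/\delta^2)$. The constant $M$ comes only from these estimates. It is therefore independent of $i$ and of the constants in Lemmas 3, 5 and 6.

If $t_i+T<\tau_*/\delta^2$, Lemma 6 verifies the hypothesis of Lemma 2(ii), and another step can be made. By Eqns. 18 and 21, the new speed is within $O(\delta^{1/2})$ of $\bar c([0,\tau_*])$, so it lies in $J$.

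Each step lasts at least one time unit. After finitely many steps, Eqn. 19 holds on $[0,\tau_*/\delta^2]$. Together with Eqn. 21 it gives Eqn. 10. ∎

## VI. Conclusion

The radial motion neglected in the KdV description of Ref. [1] sets the range of the soliton. The circumferential stress of the pulse gives each layer the radial velocity $-\delta G/c$, and the soliton supplies the corresponding kinetic energy. Over distances of order $R^2/\ell_0$ it keeps the shape of a lattice soliton and slows down according to Eqn. 8. In particular, no steady solitary wave satisfies Eqn. 9. Within this model, the theorem proves and quantifies the energy loss seen in Refs. [1,2].

The linear decrease of $B$ in Eqn. 12 has the same form as the terminal damping law that Grimshaw, He and Ostrovsky [13] obtained by formal asymptotics for KdV solitons in a rotating fluid. Here the curvature of the tube plays the part of rotation. Eqn. 8 also retains the lattice corrections to the KdV profile.

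The result has three limitations.

1. The model shares the geometric restrictions of Ref. [1]: axial symmetry, fixed azimuths and interaction between adjacent layers only. It is not the full Brenner dynamics.
2. The thresholds $E_*$ and $\delta_0$ are not explicit. The last two rows of Table I are extrapolations of Eqn. 12 to the width $w=2$ used in Ref. [1], and are least reliable for the thinnest tube.
3. The last fifth of the energy is not covered. The restriction enters through the sign of the integral in Eqn. 28, which allows for the worst possible concentration of the wake. Eqn. 12 suggests extinction after $2B_0/(\nu\delta)^2$ layers, but we have not proved this.

## References

1. T. Yu. Astakhova, O. D. Gurin, M. Menon and G. A. Vinogradov, Phys. Rev. B **64**, 035418 (2001); arXiv:cond-mat/0102240.
2. A. V. Savin and O. I. Savina, Phys. Solid State **46**, 383 (2004).
3. T. Yu. Astakhova, M. Menon and G. A. Vinogradov, Phys. Rev. B **70**, 125409 (2004).
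4. V. V. Shunaev, A. P. Chetverikov and O. E. Glukhova, Zh. Tekh. Fiz. **93**, 458 (2023).
5. G. Friesecke and R. L. Pego, *Solitary waves on FPU lattices*, parts I–IV, Nonlinearity **12**, 1601 (1999); **15**, 1343 (2002); **17**, 207 (2004); **17**, 229 (2004).
6. T. Mizumachi, *Asymptotic stability of lattice solitons in the energy space*, arXiv:0711.2134.
7. J. D. Wright, *A simple model of radiating solitary waves*, arXiv:2202.06339.
8. H. J. Hupkes, J. A. McGinnis, R. W. S. Westdorp and J. D. Wright, *Radiating solitary waves in an FPUT lattice with random coefficients*, arXiv:2509.20165.
9. R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).
10. Y. Martel and F. Merle, Arch. Ration. Mech. Anal. **157**, 219 (2001).
11. A. Hoffman and C. E. Wayne, *Counterpropagating two-soliton solutions in the FPU lattice*, arXiv:0806.1637.
12. B. Sz.-Nagy, Acta Sci. Math. (Szeged) **10**, 64 (1941).
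13. R. H. J. Grimshaw, J.-M. He and L. A. Ostrovsky, Stud. Appl. Math. **101**, 197 (1998).

**Table I.** Quantities obtained from the coefficients of Ref. [1] for $(m,m)$ tubes, with $\delta=\pi/(\sqrt3\,m)$. The first four rows, in eV, test the two relations implied by Eqn. 2. The last two rows evaluate Eqn. 12 at $w=2$.

| | (5,5) | (10,10) | (15,15) | (20,20) |
|---|---|---|---|---|
| $c_3$ | 152.40 | 154.56 | 154.20 | 153.66 |
| $3a_1/2$ | 154.20 | 154.14 | 154.05 | 153.99 |
| $b_3$ | 9.06 | 4.59 | 3.09 | 2.31 |
| $3c_1/4$ | 9.18 | 4.62 | 3.11 | 2.33 |
| $\nu$ | 0.328 | 0.330 | 0.333 | 0.333 |
| $x_{1/2}$ (layers) | 26 | 101 | 223 | 398 |
| $x_{1/2}\,\ell_0$ (nm) | 3 | 13 | 28 | 50 |
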